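\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\n}{{\bf n}}
\newcommand{\A}{{\bf a}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ar}{{\cal A}}
\newcommand{\Rem}{{\cal R}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{center}
\textbf{\Large The complete finite-size expansion of the\\[1mm]
generalized susceptibilities of a perfect quantum gas}

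\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract: }
We study non-interacting charged fermions in a cube of side $L$, in a constant
magnetic field and in the grand canonical ensemble. Briet, Cornean and Louis
proved that the derivatives $\chi_L^N$ of the pressure with respect to the field
converge as $L\to\infty$. We show that for every order $N$, every field and every
admissible fugacity, $\chi_L^N$ is a cubic polynomial in $1/L$ up to an error
$O(L^{3N+10}e^{-2\kappa L})$, where $\kappa$ is explicit. At zero field the
exponent $2\kappa$ is optimal. The estimate is uniform at low temperature, and it
yields Landau's susceptibility in a joint limit $L\to\infty$, $T\to0$, down to
$T$ of order $L^{-1}\ln L$. We also treat arbitrary bounded open containers and
Kato class potentials. There the finite-size error is at most $C^{N+1}(N!)^2$
times the surface to volume ratio, and the power of $N!$ is optimal. For ergodic
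potentials this gives the almost sure limit of the susceptibilities of all orders.

\section{Introduction and results}

We consider a gas of spinless charged fermions without mutual interaction, at
inverse temperature $\beta=1/T>0$ and fugacity $z=e^{\beta\mu}$, placed in the
constant magnetic field $B{\bf e}_3$. Our question is how its magnetic response
depends on the size of the container.

Let $\omega=(e/c)B\in\R$ and $\A(\x)=\frac12{\bf e}_3\wedge\x$. For an open set
$\Lambda\subset\R^3$, let
$$H_\Lambda(\omega):=\tfrac12(-i\nabla-\omega\A)^2+V$$
be the Dirichlet operator obtained by closing the quadratic form on
$C_0^\infty(\Lambda)$. We take $V=0$ unless otherwise stated, and then
$H_\Lambda(\omega)\geq E:=|\omega|/2$. For bounded $\Lambda$ and
$$z\in D:=\C\,\setminus\,]-\infty,-e^{\beta E}],$$
the pressure and the generalized susceptibilities are
\begin{equation}\label{defP}
P_\Lambda(\beta,z,\omega):=\frac{1}{\beta|\Lambda|}
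\tr\ln\big(1+ze^{-\beta H_\Lambda(\omega)}\big),\qquad
\chi_\Lambda^N:=\partial_\omega^NP_\Lambda,\quad N\geq0 .
\end{equation}
For the cube $\Lambda_L=\,]0,L[^3$ we write $P_L$ and $\chi_L^N$. The pressure of
the Bose gas is $-P_\Lambda(\beta,-z,\omega)$, so both statistics are covered.

It is known that $P_L$ has a limit $P_\infty$ \cite{AC}. The main theorem of
\cite{BCL1}, proved in detail in \cite{BCL2,BCL3}, states that
$\chi_L^N\to\chi_\infty^N:=\partial_\omega^NP_\infty$ uniformly on compact
subsets of $D$, at fixed $N$, $\beta$ and $\omega$.

To describe the convergence we introduce the inverse length
\begin{equation}\label{kappa}
\kappa:=\min\big\{|\im k|:\ 1+ze^{-\beta(E+k^2/2)}=0\big\}
=\re\sqrt{2E-2\beta^{-1}\ln(-z)} .
\end{equation}
The branches are the principal ones. For $z>0$ either boundary value of the
logarithm may be used, and $\kappa=+\infty$ at $z=0$. For $M\geq1$, the function
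$\kappa_M:=\min(\kappa,M)$ is continuous and positive on $D$. For a degenerate
Fermi gas, $z=e^{\beta\mu}$ with $\mu>E$, one has
\begin{equation}\label{thermal}
\kappa=\im\sqrt{2(\mu-E)+2\pi i/\beta}\ \sim\
\frac{\pi}{\beta\sqrt{2(\mu-E)}},\qquad\beta\to\infty .
\end{equation}

Our main result is the following expansion.

\begin{theorem}\label{main}
There are functions $P^{(0)}=P_\infty$, $P^{(1)}$, $P^{(2)}$, $P^{(3)}$ of
$(\beta,z,\omega)$, smooth in $\omega$ and holomorphic in $z\in D$, with the
following property. Fix $N\geq0$ and $M\geq1$, and put
$$\Rem_L^N:=\chi_L^N-\sum_{j=0}^3L^{-j}\,\partial_\omega^NP^{(j)} .$$
Then
\begin{equation}\label{mainest}
|\Rem_L^N(\beta,z,\omega)|\leq C(N,M)\,L^{3N+10}\,e^{-2\kappa_ML}
\end{equation}
whenever $|\omega|\leq M$, $\beta\geq1/M$, $z\in D$, $|z|\leq e^{M\beta}$ and
$L\geq\max(1,1/\kappa_M)$.
\end{theorem}

The three corrections come from the faces, the edges and the corners of the cube.
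Their power series in $z$ are given in (\ref{coef}). For fixed $\beta$, $\omega$
and a compact $K\subset D$, the remainder is $O(e^{-cL})$ on $K$ for every
$c<2\inf_K\kappa$. By Cauchy's formula the same holds for its derivatives in $z$.

The next theorem shows that the first correction is really present, and that the
exponent in (\ref{mainest}) cannot be increased.

\begin{theorem}\label{sharp}
Fix $\beta>0$ and $N\geq0$.

{\rm (i)} For all $\omega$ outside a discrete set, which does not contain $0$ if
$N$ is even, $\lim_{L\to\infty}L(\chi_L^N-\chi_\infty^N)\neq0$ for all $z$
outside a discrete subset of $D$.

{\rm (ii)} Let $\omega=0$ and let $N$ be even. For all $z\in D$ outside a polar
set, and in particular for almost every $z>0$,
$$\limsup_{L\to\infty,\ L\in\N}\ L^{-1}\ln|\Rem_L^N(\beta,z,0)|=-2\kappa .$$
\end{theorem}

For odd $N$ all these quantities vanish at $\omega=0$, by symmetry. Since the
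constant in (\ref{mainest}) does not depend on $\beta$, the gas may be cooled
while the box grows.

\begin{corollary}\label{lowT}
Fix $\mu>0$ and an even $N$. Suppose that $\beta_L\to\infty$ and
$$\limsup_{L\to\infty}\frac{\beta_L\ln L}{L}<\frac{2\pi}{(3N+10)\sqrt{2\mu}} .$$
Then $\chi_L^N(\beta_L,e^{\beta_L\mu},0)$ converges to
$\lim_{\beta\to\infty}\chi_\infty^N(\beta,e^{\beta\mu},0)$. For $N=2$ this is
Landau's value $-\sqrt{2\mu}/(24\pi^2)$.
\end{corollary}

We now allow arbitrary containers and a potential. Let $V=V_+-V_-$, with $V_-$ in
the Kato class and $V_+$ in the local Kato class. For instance, one may take
$V_-\in L^p_{\rm uloc}$ and $V_+\in L^p_{\rm loc}$ with $p>3/2$. There is then a
$b\geq0$ such that
\begin{equation}\label{formb}
V_-\leq-\tfrac14\Delta+b
\end{equation}
in the sense of forms. In this setting $E$ denotes any number such that
$H_{\R^3}(\omega)\geq E$ for all $\omega$ in an open interval $I$, and $D$ and
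$\kappa$ are defined with this $E$. One can always take $I=\R$ and
$E=\inf\sigma(H_{\R^3}(0))$. Put $Q_\n=\n+[0,1[^3$ for $\n\in\Z^3$, and let
$\nu(\Lambda)$ be the number of these cubes which meet $\partial\Lambda$.

\begin{theorem}\label{general}
Fix $\beta>0$. There are functions $p_\n(z,\omega)$, smooth in $\omega\in I$ and
holomorphic in $z\in D$, with the following property. For every compact
$K\subset D$ there is a constant $C=C(\beta,K,E,b)$ such that, for all bounded
open $\Lambda\neq\emptyset$, all $N\geq0$, $\omega\in I$ and $z\in K$, one has
$|\partial_\omega^Np_\n|\leq C^{N+1}(N!)^2$ and
\begin{equation}\label{genest}
\Big|\chi_\Lambda^N-\frac1{|\Lambda|}\sum_{Q_\n\subset\Lambda}
\partial_\omega^Np_\n\Big|\leq C^{N+1}(N!)^2\,\frac{\nu(\Lambda)}{|\Lambda|} .
\end{equation}
Moreover:

{\rm (i)} If $V$ is $\Z^3$-periodic, in particular if $V=0$, then
$P_\infty=p_{\bf 0}$ and
$$|\chi_\Lambda^N-\chi_\infty^N|\leq C^{N+1}(N!)^2\,\nu(\Lambda)/|\Lambda| .$$
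Already for $V=0$, one cannot replace $(N!)^2$ by $(N!)^s$ with $s<2$.

{\rm (ii)} Let $V$ be a jointly measurable, $\Z^3$- or $\R^3$-ergodic random
field which satisfies the above assumptions almost surely, with non-random $b$
and $E$. Let $P_\infty$ be the mean of $p_{\bf 0}$. Then almost surely, for all
$N$, $\chi_L^N\to\partial_\omega^NP_\infty$ locally uniformly in
$(z,\omega)\in D\times I$.
\end{theorem}

Let us compare these statements with earlier work. The first rigorous results,
for $\omega=0$ and $N\leq2$, are in \cite{ABN}. For all $N$, Briet, Cornean and
Louis obtained the rate $O(1/L)$ when $|z|<1$ \cite{BCL2}. They reached the rest
of $D$ by Vitali's theorem \cite{BCL3}, which does not preserve that rate.
Surface corrections were computed by Kunz \cite{Ku}. Macris, Martin and Pul\'e
\cite{MMP} derived surface, curvature and corner terms from Brownian integrals,
for $|z|<1$. A two-term expansion of the pressure in smooth planar domains, for
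all $z>0$, is proved in \cite{CFFH}. Expansions on cubes which terminate at the
constant term are known for Szeg\H{o}-type traces \cite{Di}, where no derivative
in the field is taken. To our knowledge, no boundary term was known for
susceptibilities of arbitrary order on all of $D$, nor any remainder such as
(\ref{mainest}). By (\ref{thermal}), $1/\kappa$ is the thermal length of
mesoscopic physics, whose role was predicted by semiclassical arguments
\cite{RUJ}.

Periodic potentials are treated in \cite{BCS} (pressure) and \cite{Sa}
(susceptibilities). For ergodic potentials, Briet and Savoie \cite{BS} proved the
limit for $N\leq1$, and for $N=2$ at zero field. They assume that $V$ is the sum
of an $L^p_{\rm uloc}$ function with $p>3$ and a nonnegative function which is
$O(|\x|^\alpha)$ with $\alpha<1/3$. Theorem \ref{general} removes the
restrictions on the order, the field and the growth of $V_+$, and it admits
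Coulomb singularities.

Two ideas below are borrowed. Describing boundary effects through the extent of a
Brownian loop goes back to Kac \cite{Kac}, and was applied to magnetism in
\cite{Ku,MMP}. Carrying Gaussian bounds into the complex domain by the
Phragm\'en--Lindel\"of principle is a method from heat kernel theory; see
\cite{CS}. We apply it to field derivatives of combinations of traces, and this
replaces the magnetic perturbation theory of \cite{BCL2,BCL3,BS}. We prove the
optimality of $2\kappa$ only at $\omega=0$. We make no claim of optimality for
the power $3N+10$ or for the range of temperatures in Corollary \ref{lowT}.

\section{Strategy}

We need the Phragm\'en--Lindel\"of principle in the following form.

\begin{theorem}\label{PL}
Let $\eta>0$, $d\geq0$, and let $G$ be holomorphic for $\re\lambda>0$. Assume
that $|G(\lambda)|\leq A|\lambda|^2$ for $\re\lambda\geq\eta$, and that
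$\limsup_{\lambda\to+\infty}\lambda^{-1}\ln|G(\lambda)|\leq-d$. Then
$$|G(\lambda)|\leq A|\lambda|^2e^{-d(\re\lambda-\eta)},\qquad
\re\lambda\geq\eta .$$
\end{theorem}

Indeed, for $d'<d$ the function $\lambda^{-2}e^{d'(\lambda-\eta)}G(\lambda)$ is
of exponential type. It is bounded on $[\eta,\infty[$, and bounded by $A$ on the
line $\re\lambda=\eta$. By the classical principle it is bounded in each of the
two quadrants, and hence by $A$ in the half-plane.

Let $\PP_t$ and $\EE_t$ denote probability and expectation for the Brownian loop
$\gamma:[0,t]\to\R^3$, $\gamma(0)=\gamma(t)=0$. Its area and its widths are
$$\Ar:=\frac12\int_0^t(\gamma_2\,d\gamma_1-\gamma_1\,d\gamma_2),\qquad
R_j:=\max\gamma_j-\min\gamma_j,\qquad R:=\max_{j}R_j .$$
For a bounded open set $\Lambda$ and a Borel set $S$, define the local trace
$$T_\Lambda^S:=\beta^{-1}\tr\big[\one_S\ln(1+ze^{-\beta H_\Lambda(\omega)})\big],
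\qquad T^S_\emptyset:=0 .$$
We shall work with finite combinations $\Phi=\sum_ic_iT_{\Lambda_i}^{S_i}$, where
$\sum_i|c_i|\leq16$. We say that $\Phi$ has {\it size} $\ell\geq1$ if each
$\Lambda_i$ is contained in a cube of side $\ell$. We say that $\Phi$ has
{\it range} $r\geq0$ if, for every $t>0$, the random variable
\begin{equation}\label{defX}
X_t(\gamma):=\sum_ic_i\int_{S_i}\one\{\x+\gamma\subset\Lambda_i\}\,
e^{-\int_0^tV(\x+\gamma(s))ds}\,d\x
\end{equation}
vanishes almost surely on the event $\{R<r\}$. All our results follow from one
estimate.

\begin{proposition}\label{key}
Fix $M\geq1$. Let $\Phi$ have size $\ell$ and range $r$, and let $\omega\in\R$.
Assume that $H_{\Lambda_i}(\omega)\geq E$ for all $i$, and that $|E|\leq M$,
$b\leq M$, $\beta\geq1/M$, $z\in D$, $|z|\leq e^{M\beta}$. Then $\Phi$ is real
analytic near $\omega$, and for all $N\geq0$ and
$0<\eta\leq\min(1,\kappa_M/2)$,
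\begin{equation}\label{keyest}
|\partial_\omega^N\Phi|\leq C^{N+1}N!\,\ell^{N+3}\eta^{-2N-6}\,
e^{-2r(\kappa_M-\eta)},\qquad C=C(M).
\end{equation}
\end{proposition}

The factor $\ell^N$ is due to the growth of $\A$. It will do no harm, because we
only use combinations whose range is comparable to their size.

To prove the proposition we apply Theorem \ref{PL} to
$$G_N(\lambda):=\partial_\omega^N\sum_ic_i\,
\tr\big[\one_{S_i}\,(H_{\Lambda_i}(\omega)-E+\lambda^2/2)^{-2}\big],$$
where $E$ is held fixed in the differentiation. Two facts are needed. The first
is the decay on the real axis,
\begin{equation}\label{decay}
\limsup_{\lambda\to+\infty}\lambda^{-1}\ln|G_N(\lambda)|\leq-2r .
\end{equation}
The second is that $G_N$ is holomorphic for $\re\lambda>0$ and obeys the uniform
bound
\begin{equation}\label{bound}
|G_N(\lambda)|\leq C(M)^{N+1}N!\,\ell^{N+3}\eta^{-2N-6}|\lambda|^2,\qquad
\re\lambda\geq\eta,\quad0<\eta\leq1 .
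\end{equation}
A contour integral then gives (\ref{keyest}). No constant enters (\ref{decay}),
which is why the final bound depends on $V$ only through $b$ and $E$.

\section{Proofs}

\subsection{The decay on the real axis: proof of (\ref{decay})}

The semigroup $e^{-tH_\Lambda(\omega)}$ has a continuous kernel given by the
Feynman--Kac--It\^o formula (\cite{BHL}, Section 6). A constant vector potential
has zero circulation along a loop, so for real $\omega$ this formula gives
\begin{equation}\label{FK}
\sum_ic_i\,\tr\big[\one_{S_i}e^{-tH_{\Lambda_i}(\omega)}\big]
=(2\pi t)^{-3/2}\,\EE_t\big[e^{i\omega\Ar}X_t\big].
\end{equation}
We recall three standard facts. The law of $(\Ar,R_1,R_2,R_3)$ under $\PP_t$ is
that of $(t\Ar,\sqrt tR_1,\sqrt tR_2,\sqrt tR_3)$ under $\PP_1$. L\'evy's formula
\begin{equation}\label{levy}
\EE_t\,e^{i\omega\Ar}=\frac{\omega t/2}{\sinh(\omega t/2)}
\end{equation}
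shows that $\Ar$ has an exponential moment. Finally, if $W$ is in the Kato class,
the kernel of $e^{-t(-\Delta/2+W)}$ is at most $Ct^{-3/2}e^{Ct}$ (\cite{Si},
Section B.6). Taking $W=-pV_-$ and using Minkowski's inequality in (\ref{defX}),
we get
\begin{equation}\label{Xp}
(\EE_t|X_t|^p)^{1/p}\leq C_pe^{C_pt},\qquad1\leq p<\infty .
\end{equation}
In this subsection the constants may depend on $\Phi$, $V$ and $N$.

\begin{lemma}\label{width}
For all $r,t,\varepsilon>0$,
$$\EE_t(R_1-r)_+=2r\sum_{m\geq1}e^{-2m^2r^2/t},\qquad
\PP_t(R_1\geq r)\leq C_\varepsilon\,e^{-(2-\varepsilon)r^2/t}.$$
\end{lemma}

\noindent{\bf Proof}. We compute the Dirichlet heat trace of the interval
$]0,r[$ by the Feynman--Kac formula and by Poisson summation:
$$\frac{\EE_t(r-R_1)_+}{\sqrt{2\pi t}}=\sum_{n\geq1}e^{-\pi^2n^2t/(2r^2)}
=\frac{r}{\sqrt{2\pi t}}\sum_{m\in\Z}e^{-2m^2r^2/t}-\frac12 .$$
Letting $r\to\infty$ gives $\EE_tR_1=\sqrt{\pi t/2}$, and the identity follows.
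The inequality is trivial for $r^2<t$ or $\varepsilon\geq2$. Otherwise use
$\PP_t(R_1\geq r)\leq\EE_t(R_1-r')_+/(r-r')$ with
$r'=(1-\varepsilon/4)r$. \qed

\medskip
For large real $\lambda$, the Laplace transform of (\ref{FK}) gives
$$G_N(\lambda)=\int_0^\infty t\,e^{-t(\lambda^2/2-E)}(2\pi t)^{-3/2}\,
\EE_t\big[(i\Ar)^Ne^{i\omega\Ar}X_t\big]\,dt .$$
Differentiation under the integral is justified by (\ref{Xp}) and the moments of
$\Ar$. If $r=0$, then (\ref{decay}) follows at once. If $r>0$, fix $0<r'<r$.
Since $X_t=X_t\one\{R\geq r\}$, H\"older's inequality with large exponents on
$\Ar^N$ and $X_t$, together with Lemma \ref{width}, gives
$$\EE_t|\Ar^NX_t|\leq Ct^Ne^{Ct-2r'^2/t}.$$
Put $C'=C+|E|+1$. We have
$t(\lambda^2/2-C')+2r'^2/t\geq2r'\sqrt{\lambda^2-2C'}$, and
$t^{N-1/2}e^{-t}$ is integrable. Hence
$|G_N(\lambda)|\leq C''e^{-2r'\sqrt{\lambda^2-2C'}}$. Letting $r'\uparrow r$
proves (\ref{decay}).

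\subsection{The uniform bound: proof of (\ref{bound})}

Here the constants depend only on $M$. Let $\Lambda$ be one of the $\Lambda_i$.
Moving the origin of $\A$ is a gauge transformation. It commutes with
$\one_{S_i}$, so it leaves our traces unchanged for real fields. We may therefore
assume that $|\A|\leq\ell$ on $\Lambda$. For complex $\delta$ the operators
$H_\Lambda(\omega+\delta)$ form an entire family of type (B), with form domain
$H^1_0(\Lambda)$ (\cite{K}, Chapter VII). We write $\|\cdot\|_p$ for the Schatten
norms.

\begin{lemma}\label{resolv}
There are $c,C>0$ with the following property. If $0<\eta\leq1$,
$\re\lambda\geq\eta$ and $|\delta|\leq\varrho:=c\eta^2/\ell$, then
$H_\Lambda(\omega+\delta)-E+\lambda^2/2$ is invertible and
$$\big\|(H_\Lambda(\omega+\delta)-E+\lambda^2/2)^{-1}\big\|_2
\leq C|\lambda|\,\eta^{-3}\ell^{3/2}.$$
\end{lemma}

\noindent{\bf Proof}. Put $\Pi=-i\nabla-\omega\A$ and
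$h=H_\Lambda(\omega)-E\geq0$. By (\ref{formb}) and the diamagnetic inequality
$|\nabla|u||\leq|\Pi u|$, we have $H_\Lambda(\omega)\geq\frac14\Pi^2-b$. Thus
\begin{equation}\label{kinetic}
\tfrac12\Pi^2+1\leq C(h+1).
\end{equation}
Formula (\ref{FK}) with $V=0$ gives
$\tr\,e^{-t\Pi^2/2}\leq\ell^3(2\pi t)^{-3/2}$. By the min-max principle,
\begin{equation}\label{HS}
\|(h+1)^{-1}\|_2^2\leq C\int_0^\infty te^{-t}\,\tr\,e^{-t\Pi^2/2}\,dt
\leq C\ell^3 .
\end{equation}

Let $k$ be real. Both numbers $|\lambda\pm ik|$ are at least $\eta$, and one of
them is at least $|\lambda|$. Therefore
$$|k^2+\lambda^2|\geq\eta|\lambda|,\qquad
\frac{k^2+2}{|k^2+\lambda^2|}\leq1+\frac{|\lambda|^2+2}{\eta|\lambda|}
\leq\frac{4|\lambda|}{\eta^3}.$$
For $J:=|h+\lambda^2/2|^{-1/2}$, the spectral theorem and (\ref{HS}) now give
\begin{equation}\label{J}
\|J\|^2\leq\frac{2}{\eta|\lambda|},\qquad
\|(h+1)^{1/2}J\|^2\leq\frac{4|\lambda|}{\eta^3},\qquad
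\|J^2\|_2\leq\frac{C|\lambda|\ell^{3/2}}{\eta^3}.
\end{equation}
In the sense of forms, $H_\Lambda(\omega+\delta)=H_\Lambda(\omega)+w$ with
$w=-\frac\delta2(\A\cdot\Pi+\Pi\cdot\A)+\frac{\delta^2}2\A^2$. By (\ref{kinetic})
and (\ref{J}),
$$\|JwJ\|\leq|\delta|\ell\,\|J\|\,\|\Pi J\|+\tfrac12|\delta|^2\ell^2\|J\|^2
\leq C\eta^{-2}\big(|\delta|\ell+|\delta|^2\ell^2\big).$$
This is at most $1/2$ if $c$ is small. Write $h+\lambda^2/2=J^{-1}UJ^{-1}$, where
$U$ is a unitary function of $h$. The required inverse is then $J(U+JwJ)^{-1}J$.
Its Hilbert--Schmidt norm is at most $2\|J\|_4^2=2\|J^2\|_2$. \qed

\medskip
The resolvent in Lemma \ref{resolv} is holomorphic in $(\lambda,\delta)$ in
operator norm, and locally bounded in $\|\cdot\|_2$. It is therefore holomorphic
in $\|\cdot\|_2$. Its square is thus holomorphic in trace norm, with norm at most
$C|\lambda|^2\eta^{-6}\ell^3$. Cauchy's inequality on the disk
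$|\delta|\leq\varrho$ gives (\ref{bound}). As $\eta$ is arbitrary, $G_N$ is
holomorphic for $\re\lambda>0$.

\subsection{The contour integral: proof of Proposition \ref{key}}

We may assume $z\neq0$. The region ${\cal P}=\{E+k^2/2:\ |\im k|<\kappa\}$ is the
interior of a parabola, and it is stable under translations to the right. By
(\ref{kappa}) it contains no zero of $1+ze^{-\beta\xi}$. It follows that
$ze^{-\beta\xi}\notin\,]-\infty,-1]$ for $\xi\in{\cal P}$, since otherwise some
$\xi+s$ with $s\geq0$ would be a zero. Hence, with ${\rm Li}_2$ the dilogarithm,
$$F(\xi):=\beta^{-1}{\rm Li}_2(-ze^{-\beta\xi})$$
is holomorphic in ${\cal P}$, and $F'(\xi)=\ln(1+ze^{-\beta\xi})$.

The power series of ${\rm Li}_2$ and its inversion formula give
$|{\rm Li}_2(-v)|\leq C\ln^2(1+|v|^{1/2})$ on the cut plane. For real $y$, the
function $\beta^{-1}\ln(1+e^{\beta y})$ decreases with $\beta$, so it is at most
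$Me^{y/M}$ when $\beta\geq1/M$. Let $\lambda=\sigma+is$ with
$\eta\leq\sigma<\kappa_M$, and let $\xi=E-\lambda^2/2$. Then
$|ze^{-\beta\xi}|\leq e^{\beta(2M+M^2/2-s^2/2)}$, and we obtain
\begin{equation}\label{Fest}
\beta^{-1}|F(E-\lambda^2/2)|\leq C(M)\,e^{-s^2/(2M)} .
\end{equation}

As $s$ runs over $\R$, the point $\xi$ turns counterclockwise around
$]E-\sigma^2/2,\infty[$. For $x$ in this interval, Cauchy's formula for $F'$
reads
$$\ln(1+ze^{-\beta x})=-\frac1{2\pi}\int_\R
\frac{F(E-\lambda^2/2)\,\lambda}{(x-E+\lambda^2/2)^2}\,ds .$$
If $\delta$ is real and $|\delta|\leq\varrho$, Lemma \ref{resolv} with real
$\lambda$ shows that the spectrum of $H_{\Lambda_i}(\omega+\delta)$ lies above
$E-\eta^2/2$. So we may substitute this operator for $x$. By (\ref{Fest}) and
Lemma \ref{resolv}, the resulting integral converges in trace norm and is
holomorphic for complex $|\delta|<\varrho$. Thus $\Phi$ is real analytic near
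$\omega$, and
$$\partial_\omega^N\Phi=-\frac1{2\pi\beta}\int_\R
F(E-\lambda^2/2)\,\lambda\,G_N(\lambda)\,ds .$$
By (\ref{decay}), (\ref{bound}) and Theorem \ref{PL},
$$|G_N(\lambda)|\leq C^{N+1}N!\,\ell^{N+3}\eta^{-2N-6}|\lambda|^2
e^{-2r(\sigma-\eta)} .$$
We integrate using (\ref{Fest}) and let $\sigma\uparrow\kappa_M$. This gives
(\ref{keyest}). \qed

\subsection{The cube: proof of Theorem \ref{main}}

Put $\Psi(L):=L^3P_L=T_{\Lambda_L}^{\R^3}$. The translations which place a given
loop in the cube have measure
\begin{equation}\label{volume}
\int_{\R^3}\one\{\x+\gamma\subset\Lambda_L\}\,d\x=\prod_{j=1}^3(L-R_j)_+ .
\end{equation}
For $L>R$ this is a cubic polynomial in $L$. Consequently the fourth difference
$$\Phi_m:=\sum_{k=0}^4(-1)^k\binom4k\Psi(m+k),\qquad m\in[1,\infty[,$$
has range $m$ and size $m+4$. For $m\geq\max(1,1/\kappa_M)$, Proposition
\ref{key} with $\eta=1/(2m)$ gives
\begin{equation}\label{fourth}
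|\partial_\omega^N\Phi_m|\leq C(N,M)\,m^{3N+9}e^{-2\kappa_Mm}.
\end{equation}

Let $q_m$ be the polynomial of degree at most three which agrees with $\Psi$ at
$m,\dots,m+3$. Comparing values at $m+1,\dots,m+4$, we find
\begin{equation}\label{step}
q_{m+1}(x)-q_m(x)=\tfrac16(x-m-1)(x-m-2)(x-m-3)\,\Phi_m .
\end{equation}
By (\ref{fourth}), the coefficients of $q_{L+n}$ converge as $n\to\infty$,
together with all their $\omega$-derivatives. The convergence is locally uniform
on the open set $\{(z,\omega):z\in D\}$. Write the limit as
$q(x)=\sum_{j=0}^3P^{(j)}x^{3-j}$. Its coefficients are smooth in $\omega$ and
holomorphic in $z$.

We must check that $q$ does not depend on $L$. For $|z|<1$, expanding the
logarithm and using (\ref{FK}) and (\ref{volume}) gives
\begin{equation}\label{series}
\Psi(m)=\frac1\beta\sum_{n\geq1}\frac{(-1)^{n+1}z^n}{n(2\pi n\beta)^{3/2}}\,
\EE_{n\beta}\Big[e^{i\omega\Ar}\prod_j(m-R_j)_+\Big].
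\end{equation}
The difference
$$Y_m:=\prod_j(m-R_j)_+-\prod_j(m-R_j)$$
satisfies $|Y_m|\leq R^3\one\{R>m\}\leq m^{-k}R^{k+3}$ for every $k$. So dropping
the positive parts in (\ref{series}) produces a cubic polynomial, with an error
$O(m^{-k})$. This error changes the coefficients of $q_m$ by $O(m^{3-k})$. Hence,
for $|z|<1$,
\begin{equation}\label{coef}
P^{(j)}=\frac{(-1)^j}\beta\sum_{n\geq1}
\frac{(-1)^{n+1}z^n}{n(2\pi n\beta)^{3/2}}\,
\EE_{n\beta}\big[e^{i\omega\Ar}\,e_j\big],
\end{equation}
where $e_j$ is the $j$-th elementary symmetric function of $R_1,R_2,R_3$ and
$e_0=1$. By analytic continuation, $P^{(j)}$ is independent of $L$ on all of $D$.

Since $q_L(L)=\Psi(L)$, summing (\ref{step}) at $x=L$ gives
$$\Psi(L)-q(L)=\sum_{n\geq0}\binom{n+3}{3}\Phi_{L+n} .$$
We differentiate $N$ times, and use (\ref{fourth}) and $\kappa_M\geq1/L$:
$$L^3|\Rem_L^N|\leq Ce^{-2\kappa_ML}\sum_{n\geq0}(L+n)^{3N+12}e^{-2n/L}
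\leq C'L^{3N+13}e^{-2\kappa_ML}.$$
This is (\ref{mainest}). The case $N=0$ shows that $P^{(0)}=P_\infty$. \qed

\begin{remark}\rm
The expansion and the bound (\ref{mainest}) also hold for a $\Z^3$-periodic
potential as in Theorem \ref{general}, with $L$ an integer, $\omega\in I$ and
$M\geq\max(|E|,b)$. Indeed, (\ref{volume}) is replaced by
$\int_{Q_{\bf 0}}n_1n_2n_3\,e^{-\int V(\y+\gamma)}d\y$. Here $n_j$ is the number
of integers in $]-y_j-\min\gamma_j,\ L-y_j-\max\gamma_j[$. For integers $L>R$,
the difference $n_j-L$ does not depend on $L$, so $\Phi_m$ still has range $m$.
The limit $q$ is now taken along the integers, and (\ref{coef}) is not needed.
\end{remark}

\subsection{Optimality and low temperatures: proofs of Theorem \ref{sharp} and
Corollary \ref{lowT}}

Put $\mm_{N,j}:=\EE_1[\Ar^Ne_j]$, which is strictly positive for even $N$. Let
$f_\alpha$ be the Fermi function, that is, the continuation of
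$\sum_{n\geq1}(-1)^{n+1}n^{-\alpha}z^n$. By scaling and analytic continuation,
(\ref{coef}) gives
\begin{equation}\label{zero}
\partial_\omega^NP^{(j)}(\beta,z,0)=\frac{(-1)^ji^N\mm_{N,j}}{(2\pi)^{3/2}}\,
\beta^{-\alpha}f_\alpha(z),\qquad\alpha=\frac52-N-\frac j2 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{sharp}(i)}. By Theorem \ref{main}, the limit
equals $\partial_\omega^NP^{(1)}$. The coefficient of $z$ in $P^{(1)}$ is a
nonzero multiple of $\EE_\beta[e^{i\omega\Ar}e_1]$. This function is real
analytic in $\omega$, because $\Ar$ has an exponential moment. All its
derivatives of even order are nonzero at $0$, so no derivative vanishes
identically. Outside the discrete set of zeros of the $N$-th derivative,
$\partial_\omega^NP^{(1)}$ is a holomorphic function of $z\in D$ which is not
identically zero. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}(ii)}. First let $-1<z<0$, so that
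$z=-e^{-\beta\kappa^2/2}$. By (\ref{series}) and (\ref{coef}),
$$\Rem_L^N=-\frac{i^N}{L^3}\sum_{t\in\{\beta,2\beta,\dots\}}
\frac{e^{-\kappa^2t/2}}{t(2\pi t)^{3/2}}\,\EE_t[\Ar^NY_L].$$
We split $Y_L$ into its positive and negative parts. It is negative only if two
of the independent widths $R_j$ exceed $L$. By Lemma \ref{width} and H\"older's
inequality,
$$\EE_t[\Ar^N(Y_L)_-]\leq Ct^{N+3/2}e^{-3L^2/t}.$$
Since $0.45\,\kappa^2t+3L^2/t\geq2.3\,\kappa L$, the negative parts contribute
$O(e^{-2.3\kappa L})$ to the sum.

On the other hand, $(Y_L)_+\geq(L-R_1)_+(L-R_2)_+(R_3-L)_+$, and $R_3$ is
independent of $(\Ar,R_1,R_2)$. Lemma \ref{width} therefore gives
$$\EE_t[\Ar^N(Y_L)_+]\geq2L\,e^{-2L^2/t}\,
\EE_t\big[\Ar^N(L-R_1)_+(L-R_2)_+\big].$$
Keep only one term of the sum, with $t=2L/\kappa+O(1)$. By scaling and dominated
convergence, the last expectation is asymptotic to $\mm_{N,0}t^NL^2$. Moreover
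$\kappa^2t/2+2L^2/t=2\kappa L+O(1)$. So $|\Rem_L^N|\geq L^{-C}e^{-2\kappa L}$ for
large $L$. Together with Theorem \ref{main}, this proves the claim on $]-1,0[$.

The functions $u_L=L^{-1}\ln|\Rem_L^N|$, $L\in\N$, are subharmonic on $D$. By
Theorem \ref{main} they are locally uniformly bounded above, and
$u:=\limsup_Lu_L\leq-2\kappa$. By the Brelot--Cartan theorem (\cite{Ra}, Section
3.4), the upper semicontinuous regularization $u^*$ of such an upper limit is
subharmonic, and equals $u$ outside a polar set. Continuity of $\kappa$ gives
$u^*\leq-2\kappa$ on $D\setminus\{0\}$.

By (\ref{kappa}), $\kappa$ is harmonic on the connected open set
$D\setminus[0,\infty[$. There $u^*+2\kappa$ is subharmonic and nonpositive, and
it vanishes on $]-1,0[$. By the maximum principle it vanishes identically. Upper
semicontinuity then gives $u^*=-2\kappa$ for $z>0$ as well. Finally, a polar
subset of the real line has Lebesgue measure zero (\cite{Ra}, Section 5.3). \qed

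\medskip
\noindent{\bf Proof of Corollary \ref{lowT}}. By (\ref{thermal}) and the
assumption on $\beta_L$, there is an $\varepsilon>0$ such that
$2\kappa L\geq(3N+10+\varepsilon)\ln L$ for large $L$. Hence $\Rem_L^N\to0$ by
(\ref{mainest}). For $\mu>0$ and every real $\alpha$, Sommerfeld's asymptotics
state that
$$\lim_{\beta\to\infty}\beta^{-\alpha}f_\alpha(e^{\beta\mu})
=\mu^\alpha/\Gamma(\alpha+1),$$
where $1/\Gamma$ vanishes at the poles of $\Gamma$. So the four coefficients
(\ref{zero}) have finite limits, and only the term $j=0$ survives as
$L\to\infty$. For $N=2$, (\ref{levy}) gives $\mm_{2,0}=1/12$, and the stated
value follows. \qed

\subsection{Arbitrary containers: proof of Theorem \ref{general}}

Choose $M$ so that the hypotheses of Proposition \ref{key} hold for all $z\in K$,
and put $\kappa_0=\min_K\kappa_M$. Fix $\n$. Let $B_0=\emptyset$, and
$B_r=\n+\,]-r,r+1[^3$ for integers $r\geq1$. For any open set $\Lambda$, bounded
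or not, define
$$\Phi_r^\Lambda:=T^{Q_\n}_{\Lambda\cap B_{r+1}}-T^{Q_\n}_{\Lambda\cap B_r},
\qquad r\geq0 .$$
A loop which starts in $Q_\n$ and has $R<r$ stays in $B_r$. So $\Phi_r^\Lambda$
has range $r$ and size $2r+3$. Proposition \ref{key} with
$\eta=\min(1,\kappa_0/2)$ gives
\begin{equation}\label{shell}
|\partial_\omega^N\Phi_r^\Lambda|\leq C^{N+1}N!\,(2r+3)^{N+3}e^{-\kappa_0r}
\leq C_1^{N+1}(N!)^2e^{-\kappa_0r/2}.
\end{equation}
In the last step we used $x^k\leq k!\,e^x$ with $x=\kappa_0(2r+3)/4$. Define
$$p_\n:=\sum_{r\geq0}\Phi_r^{\R^3}=\lim_{r\to\infty}T_{B_r}^{Q_\n}.$$
Its regularity and the bound on its derivatives follow from (\ref{shell}).

Now let $\Lambda$ be bounded. Then $T_\Lambda^{Q_\n}=\sum_r\Phi_r^\Lambda$ and
$|\Lambda|P_\Lambda=\sum_\n T_\Lambda^{Q_\n}$, where only the cubes which meet
$\Lambda$ contribute. For such a cube, let $r_\n$ be the largest $r$ with
$B_r\subset\Lambda$. We have $\Phi_r^\Lambda=\Phi_r^{\R^3}$ for $r<r_\n$, so
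$$|\partial_\omega^N(T_\Lambda^{Q_\n}-p_\n)|\leq
C^{N+1}(N!)^2e^{-\kappa_0r_\n/2}.$$
The connected set $B_{r_\n+1}$ meets both $\Lambda$ and its complement. It thus
contains a point of $\partial\Lambda$, lying in some $Q_{\n'}$ with
$|\n'-\n|_\infty\leq r_\n+1$. Therefore
$$\sum_{Q_\n\cap\Lambda\neq\emptyset}e^{-\kappa_0r_\n/2}\leq\nu(\Lambda)
\sum_{{\bf k}\in\Z^3}e^{-\kappa_0(|{\bf k}|_\infty-1)/2}\leq C\nu(\Lambda).$$
At most $\nu(\Lambda)$ cubes meet $\Lambda$ without being contained in it, and
their terms $p_\n$ may be discarded. This proves (\ref{genest}).

\medskip
\noindent{\bf Proof of (i)}. Magnetic translations show that $p_\n=p_{\bf 0}$.
The number of cubes contained in $\Lambda$ differs from $|\Lambda|$ by at most
$\nu(\Lambda)$. This gives the estimate, and $P_\infty=p_{\bf 0}$ follows since
$\nu(\Lambda_L)=O(L^2)$.

For optimality take $V=0$, $\omega=0$, $-1<z<0$ and $N\geq2$ even. The partial
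fraction expansion of (\ref{levy}) gives
$$\mm_{N,0}=\frac{2\,N!}{(2\pi)^N}\sum_{k\geq1}\frac{(-1)^{k+1}}{k^N}
\geq\frac{N!}{(2\pi)^N}.$$
All terms of the series for $f_{5/2-N}(z)$ have the same sign, so
$|f_{5/2-N}(z)|\geq|z|^NN^{N-5/2}$. By (\ref{zero}),
$|\chi_\infty^N|\geq c^{N+1}(N!)^2$ for some $c>0$. For a fixed $\Lambda$,
however, Proposition \ref{key} with $r=0$ gives
$|\chi_\Lambda^N|\leq C_\Lambda^{N+1}N!$. Hence
$|\chi_\Lambda^N-\chi_\infty^N|\geq\frac12c^{N+1}(N!)^2$ for all large even
$N$. \qed

\medskip
\noindent{\bf Proof of (ii)}. For small $z$, formula (\ref{FK}) shows that the
local traces are measurable functions of the disorder. By analytic continuation
this holds on $D$, and it passes to $p_\n$ and its derivatives. By magnetic
translations, $(\partial_\omega^Np_\n)_{\n\in\Z^3}$ is a stationary field. It is
bounded by a non-random constant. The multiparameter ergodic theorem and
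(\ref{genest}) show that $\chi_L^N$ converges almost surely, for all $N$ and all
$(z,\omega)$ in a countable dense set. The bounds of order $N+1$ and Cauchy's
inequality in $z$ give equicontinuity. So the convergence is locally uniform on
$D\times I$.

Translating $V$ by a fixed vector amounts to translating $\Lambda_L$, which
changes $O(L^2)$ terms of the sum in (\ref{genest}). The limit is therefore
translation invariant, and by ergodicity it equals the mean of
$\partial_\omega^Np_{\bf 0}$. The non-random bounds allow us to exchange the mean
with $\partial_\omega^N$. \qed

\end{document}
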